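\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{{\rm Li}}
\newcommand{\HA}{{\rm H}}
\newcommand{\K}{{\cal K}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bp}{{\bf p}}
\newcommand{\be}{{\bf e}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\title{Massive 3- and 4-loop form factors at the four-quark threshold:\\ the gluonic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The gluonic three-loop heavy-quark form factors are known analytically as expansions around $s=0$ and $s=\pm\infty$, while their expansion around $s=16$ rests on numerical matching. We derive the singular part at $s=16$ from the four-quark cut. To all orders it equals $\zeta_2\,C_F(C_F-C_A/2)(16-s)^{7/2}$ times a power series with rational coefficients, which are given by finite Gaussian moments. We obtain the leading coefficient for five of the six form factors and a selection rule for the sixth. For the vector, scalar and pseudoscalar currents we also obtain the leading singularity at four loops. Finally, we show that the quadratic-form constant of the high-energy expansion is cyclotomic.
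\end{abstract}

\section{Introduction}

The coupling of a heavy quark pair to a vector, axial-vector, scalar or pseudoscalar current is described by six form factors. They supply the virtual QCD and QED corrections to heavy-flavor production and to the decays of neutral bosons. As functions of $s=q^2/m^2$ they are singular at $s=4$ and $s=\infty$. At three loops a further singular point appears at $s=16$, where two heavy pairs can be produced.

At three loops the planar terms are known in closed form~\cite{planar}, and all color structures are available semi-numerically~\cite{Fael1,Fael2}. The large moment method~\cite{LM} gave analytic expansions of the quarkonic terms~\cite{quarkonic}. Recently Bl\"umlein, De Freitas, Marquard, Obrovsky and Schneider treated the gluonic terms~\cite{BFMOS,proc}. They obtained the expansion around $s=\pm\infty$ analytically, by guessing and PSLQ, in terms of multiple zeta values and three further constants. Around $s=16$ they provide deep series obtained by numerical matching. For the vector current, Fael, Lange, Sch\"onwald and Steinhauser~\cite{Fael1} had observed numerically that the first non-analytic term there is of order $(16-s)^{9/2}$, one power beyond the phase space. They found no logarithms up to order $(16-s)^{25}$.

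In this note we extend the analytic results to the singular part at $s=16$ and to the next loop order. The all-order structure is given in Eq.~\eqref{eq:structure}, the three-loop coefficients in Eq.~\eqref{eq:three}, and the four-loop terms in Eq.~\eqref{eq:four}. We know of no earlier four-loop result at this point. We also remove one of the number classes used in the high-energy result of~\cite{BFMOS,proc}, see Eq.~\eqref{eq:cyclo}. Our tools are the standard Landau--Cutkosky analysis~\cite{Landau,CN,Cutkosky} and the threshold expansion~\cite{BS,DS}. No guessing or numerical fit enters.

\section{Calculation steps of the cut approach and results}

By gluonic contributions we mean those of the diagrams without a closed fermion loop. We set $m=1$ and denote by $F_I^{(l)}$ the gluonic part of the coefficient of $a_s^l$, with $a_s=\alpha_s/(4\pi)$. Between the spinors $\bar u(p_1)$ and $v(p_2)$, with $q=p_1+p_2$, the four vertices are~\cite{BFMOS}
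\begin{equation}
\gamma^\mu F_{V,1}+\tfrac i2\sigma^{\mu\nu}q_\nu F_{V,2},\qquad
\gamma^\mu\gamma_5F_{A,1}+\tfrac12q^\mu\gamma_5F_{A,2},\qquad F_S,\qquad \gamma_5F_P .
\end{equation}
We use the abbreviations
\begin{equation}
z=\sqrt{16-s-i0},\qquad \Delta=s-16=-z^2,\qquad E=\sqrt s-4,\qquad C_X=C_F-\tfrac12C_A .
\end{equation}
In the rest frame of $q$ we write $\bp_1=-\bp_2=\bp$, $\beta=\gamma^0$ and $\hat x=\gamma^ix^i$ for a three-vector $\bx$. The symbol $\wedge$ denotes the antisymmetrized product, and $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$. The calculation consists of five steps.

\begin{enumerate}
\item[\textbf{1}] \textbf{Isolate the Cut:} Write the discontinuity at $s=16$ as a phase-space integral of tree amplitudes.
\item[\textbf{2}] \textbf{Expand the Phase Space:} Reduce every order in $z$ to Gaussian moments.
\item[\textbf{3}] \textbf{Apply Selection Rules:} Use parity and charge conjugation to find the orders that vanish.
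\item[\textbf{4}] \textbf{Evaluate the Leading Moments:} Carry out the Dirac algebra for each diagram.
\item[\textbf{5}] \textbf{Add a Coulomb Exchange:} Reweight these moments to obtain the four-loop terms.
\end{enumerate}

\paragraph{Step 1.}
A singularity on the physical boundary requires a classical process~\cite{CN}. Particles leaving the current vertex can meet again only if they are at relative rest, and a cluster of several quarks cannot turn into one outgoing quark. The soft-gluon pinches exist for all $s$ and give the infrared poles. Apart from these, the only configuration near $s=16$ consists of two quarks and two antiquarks at rest, and it uses three loops.

The counterterms and infrared subtractions at three loops are therefore regular at $s=16$. The continuations of $F_I^{(3)}$ above and below this point differ by the four-quark cut~\cite{Cutkosky}, which has a tree amplitude on each side.

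Let $a,b$ be the cut quarks and $c,d$ the cut antiquarks, with the current $\Gamma\in\{1,\gamma_5,\gamma^\mu,\gamma^\mu\gamma_5\}$ on the line $(ac)$. Put $\Pi_i=1+\slashed k_i$, $\bar\Pi_i=1-\slashed k_i$, $S(k)=(\slashed k+1)/(k^2-1)$ and $\ell=k_b+k_d$. The side containing the current is
\begin{equation}\label{eq:left}
\sum M\otimes N=\frac1{\ell^2}\,\Pi_a\big[\gamma^\alpha S(q-k_c)\Gamma+\Gamma S(k_a-q)\gamma^\alpha\big]\bar\Pi_c\otimes\Pi_b\gamma_\alpha\bar\Pi_d .
\end{equation}
The other side can join the fermion lines in six ways, four of which close a loop. In one of the remaining two, $a$ continues to $p_1$, $d$ continues to $p_2$, and $b$ annihilates with $c$. The other is its charge conjugate and contributes equally.

With $Q_1=k_a-p_1$, $Q_2=k_d-p_2$, $Q_3=k_b+k_c$, $G^\mu=M\gamma^\mu N$ and $\K(Z)=\gamma^\nu Z\gamma_\nu$, the seven diagrams of the first pairing read in Feynman gauge
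\begin{align}
D_1&=\frac{\K\big(S(q-k_d)\gamma_\mu G^\mu\big)}{Q_2^2Q_3^2},&
D_2&=\frac{\gamma_\mu S(p_1-Q_3)\K(G^\mu)}{Q_2^2Q_3^2},\nonumber\\
D_3&=\frac{\K\big(G^\mu\gamma_\mu S(k_a-q)\big)}{Q_1^2Q_3^2},&
D_4&=\frac{\K(G^\mu)S(Q_3-p_2)\gamma_\mu}{Q_1^2Q_3^2},\nonumber\\
D_5&=\frac{\K(M)S(k_b+Q_2)\K(N)}{Q_1^2Q_2^2},&
D_6&=\frac{\gamma^\mu M\gamma^\nu S(k_b+Q_1)\gamma_\mu N\gamma_\nu}{Q_1^2Q_2^2},\nonumber\\
D_7&=\rlap{$\displaystyle\frac{2\slashed Q_3G^\mu\gamma_\mu-2\gamma_\mu G^\mu\slashed Q_3+(Q_2-Q_1)_\mu\K(G^\mu)}{Q_1^2Q_2^2Q_3^2}.$}\label{eq:D}
\end{align}
Here $D_7$ contains the three-gluon vertex, and the sum in~\eqref{eq:left} is understood.

Give the gluons $Q_1,Q_2,Q_3,\ell$ the color indices $A,B,C,G$. The strings of generators for $D_1,D_2,D_5,D_6$ are $BCGCGB$, $CBGCGB$, $AGABGB$ and $AGBAGB$. Those for $D_3,D_4$ are the mirror images of the first two, and $D_7$ has $if^{ACB}T^AT^GT^CT^GT^B$. They evaluate to $C_FC_Xw_j$ with
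\begin{equation}\label{eq:w}
w_1=w_3=C_F,\qquad w_2=w_4=w_5=C_X,\qquad w_6=C_F-C_A,\qquad w_7=-\tfrac12C_A .
\end{equation}
As a check on the signs, replace $G^\mu$ by $Q_3^\mu\,\Pi_aZ\bar\Pi_d$. The weighted sum of $D_1,\dots,D_4$ becomes $\frac12C_A(Q_2^{-2}-Q_1^{-2})\K(\Pi_aZ\bar\Pi_d)/Q_3^2$, which is canceled by $w_7D_7$.

Let $W_I$ be the projection of $2C_FC_X\sum_jw_jD_j$ onto $F_I$. Three gluon lines and six quark propagators give the factor $(ig^2)^3i^6=ig^6$, and the four cut lines give $(-i)^4=1$. Hence
\begin{equation}\label{eq:disc}
{\rm Disc}\,F_I^{(3)}=i(16\pi^2)^3\int d\Phi_4\,W_I .
\end{equation}
At threshold $k_i=q/4$ and $\bp^2=3$. The gluon denominators are then $4$ or $-2$, and the quark denominators are $8$ or $-4$. Thus $W_I$ is analytic near threshold, and~\eqref{eq:disc} is finite in four dimensions.

\paragraph{Step 2.}
We use the orthonormal coordinates
\begin{equation}
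\begin{aligned}
\bk_a&=\tfrac12(\bt_1+\bt_2+\bt_3),&\qquad \bk_b&=\tfrac12(-\bt_1+\bt_2-\bt_3),\\
\bk_c&=\tfrac12(\bt_1-\bt_2-\bt_3),& \bk_d&=\tfrac12(-\bt_1-\bt_2+\bt_3).
\end{aligned}
\end{equation}
With $\omega_i=\sqrt{1+\bk_i^2}$ and $R=\sum_i(\omega_i-1-\bk_i^2/2)=O(t^4)$, the measure is
\[
d\Phi_4=\frac{d^9t\;\delta(E-t^2/2-R)}{128\,(2\pi)^8\,\omega_a\omega_b\omega_c\omega_d}.
\]
Let $\mathbb E$ denote the standard Gaussian average over the nine components of $t$. A homogeneous function $f$ of degree $2j$ satisfies
\begin{equation}\label{eq:sphere}
\int d^9t\,\delta(E-t^2/2)f=(2\pi)^{9/2}\,\mathbb E[f]\,\frac{E^{7/2+j}}{\Gamma(9/2+j)} .
\end{equation}
Expanding the $\delta$-function in $R$ gives $\int d\Phi_4W=\Delta^{7/2}\langle W\rangle/(105\cdot2^{17}\pi^4)$, where
\begin{equation}\label{eq:moments}
\langle W\rangle=\Big(\frac{8E}{\Delta}\Big)^{7/2}\sum_{n\ge0}\sum_{j\ge2n}\frac{(-1)^n\,\Gamma(9/2)\,E^{j-n}}{n!\,\Gamma(9/2+j-n)}\;
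\mathbb E\Big[\Big(\frac{R^nW}{\omega_a\omega_b\omega_c\omega_d}\Big)_{2j}\Big].
\end{equation}
Here $(\dots)_{2j}$ is the Taylor term of degree $2j$ in $t$ at fixed $s$. Only finitely many terms contribute to each order in $\Delta$, and the series converges for small $\Delta$ because $W$ is analytic. At leading order,
\begin{equation}\label{eq:cov}
\langle1\rangle=1,\qquad \langle t_n^it_m^j\rangle=\frac{\Delta}{36}\,\delta_{nm}\delta^{ij}.
\end{equation}

The $\gamma_5$ of the current cancels against that of the projector. Therefore $W_I$ is a rational function of scalar products with rational coefficients. The Gaussian moments are rational and leave $\bp$ only through $\bp^2=s/4-1$. Also $E$ and $(8E/\Delta)^{7/2}$ are series in $\Delta$ with rational coefficients.

For $s>16$ one has $z^7=\pm i\Delta^{7/2}$ above and below the axis. So $\zeta_2z^7\langle W_I\rangle/1120$ has exactly the discontinuity~\eqref{eq:disc}, and we obtain
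\begin{equation}\label{eq:structure}
\boxed{\;F_I^{(3)}=F_I^{\rm reg}(s)+\frac{\zeta_2z^7}{1120}\langle W_I\rangle,\qquad
\langle W_I\rangle=C_FC_X\sum_{j\ge0}(a_{I,j}C_F+b_{I,j}C_A)z^{2j},\;}
\end{equation}
with $a_{I,j},b_{I,j}\in\mathbb Q$ and $F_I^{\rm reg}$ a Taylor series in $s-16$. No logarithm of $z$ occurs at any order, and $\zeta_2$ is the only constant in the odd powers. The singular part is the same for the bare, the renormalized and the infrared-subtracted form factors. It vanishes for $C_A=2C_F$, as required by the planar result~\cite{planar}.

\paragraph{Step 3.}
Let $\cal V$ be the span of $\gamma_5,\gamma^1,\gamma^2,\gamma^3$, and put $[\mu]_{ac}=\frac14\Pi_a\mu\bar\Pi_c$. Near threshold every matrix $\Pi_aZ\bar\Pi_c$ equals $[\mu]_{ac}$ for a unique $\mu\in\cal V$. Hence~\eqref{eq:left} has the form $\sum[\mu]_{ac}\otimes[\nu]_{bd}$, which defines
\[
\Psi(t)=\sum\mu\otimes\nu\in{\cal V}\otimes{\cal V}.
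\]
We use spatial currents with a polarization vector $\be$. Let $Z\mapsto Z^c$ reverse the order of the factors and send $\gamma^\mu\to-\gamma^\mu$. Then $\Gamma^c=\eta\Gamma$, with $\eta=-1$ for the vector current and $\eta=1$ otherwise. Conjugating~\eqref{eq:left} with $\beta$, and applying $c$ to~\eqref{eq:left} and~\eqref{eq:D}, gives three rules.
\begin{itemize}
\item[(i)] $\Psi$ is even in $t$ for $\Gamma=1,\hat e\gamma_5$ and odd for $\Gamma=\gamma_5,\hat e$.
\item[(ii)] The map $\mu\otimes\nu\to\mu^c\otimes\nu^c$, together with $k_a\leftrightarrow k_c$ and $k_b\leftrightarrow k_d$, multiplies $\Psi$ by $\eta$.
\item[(iii)] The map $\mu\otimes\nu\to\nu^c\otimes\mu^c$, together with $(\bt_1,\bt_2,\bt_3,\bp)\to(-\bt_1,-\bt_2,\bt_3,-\bp)$, exchanges $D_1\leftrightarrow D_3$ and $D_2\leftrightarrow D_4$ and preserves $D_5,D_6,D_7$. The projections onto the form factors acquire the factor $\eta$.
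\end{itemize}
By~(i), the singular parts of $F_P$, $F_{V,1}$ and $F_{V,2}$ start at $z^9$.

The axial form factor $F_{A,1}$ is suppressed further. Let $\bar\Psi$ be the normalized phase-space average of $\Psi$ for $\Gamma=\gamma^j\gamma_5$. By rotational invariance it is a combination of $\gamma^j\otimes\gamma_5$, $\gamma_5\otimes\gamma^j$ and $\epsilon^{jkl}\gamma^k\otimes\gamma^l$. Rule~(ii) excludes the first two structures. The third is odd under the map in~(iii), whereas $\eta=1$. So $\bar\Psi$ does not contribute to $\langle W_{A,1}\rangle$.

The remainder $\Psi-\bar\Psi$ is $O(t^2)$ by~(i) and has zero mean. It therefore multiplies only the deviation of the diagrams from their own mean, which is $O(t)$. Cubic terms average to zero, so that
\begin{equation}\label{eq:axial}
\langle W_{A,1}\rangle=O(z^4).
\end{equation}
The non-singlet Ward identity $F_{A,1}+\frac s4F_{A,2}=F_P$ then determines $F_{A,2}$ at order $z^9$.

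\paragraph{Step 4.}
Up to second order in $t$, which is not needed, the bracket in~\eqref{eq:left} equals
\[
\tfrac18\big[2(k_a-k_c)^\alpha\Gamma+\gamma^\alpha\slashed\ell\Gamma-\Gamma\slashed\ell\gamma^\alpha\big],\qquad \slashed\ell=2\beta+\hat t_1,
\]
by the Dirac equation. The component $\alpha=0$ contributes only at second order. Between $\Pi_a$ and $\bar\Pi_c$ one may replace $\beta Z\to Z$ if $Z$ anticommutes with $\beta$, and $Z\to\frac12(Z\hat k_c-\hat k_aZ)$ if it commutes. We also use
\begin{equation}\label{eq:ids}
\gamma^i\gamma^i=-3,\quad\gamma^i\hat x\gamma^i=\hat x,\quad\gamma^i(\hat x\wedge\hat y)\gamma^i=\hat x\wedge\hat y,\quad
\gamma^1\gamma^2\gamma^3=-i\beta\gamma_5 .
\end{equation}
With $\br=\bt_2+\bt_3$ the leading terms are
\begin{align}
\Psi_S&=2\gamma^i\otimes\gamma^i,\nonumber\\
\Psi_P&=-2\gamma_5\otimes\hat r-2i\epsilon^{ijl}t_1^i\,\gamma^l\otimes\gamma^j,\label{eq:Psi}\\
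\Psi_V&=-2\hat e\otimes\hat r+(\be\cdot\br)\gamma^i\otimes\gamma^i-2i\epsilon^{ijl}e^it_1^j\,\gamma_5\otimes\gamma^l .\nonumber
\end{align}
For $S$ we need the diagrams at $t=0$. For $P$ and $V$ we need their linear terms, which are contracted with~\eqref{eq:Psi} by~\eqref{eq:cov}.

The diagrams $D_1,\dots,D_4,D_7$ depend on $\Psi$ only through $G^k=[y^k]_{ad}$ and $G^0=-\frac12t_3^kG^k$. Here $y^k$ is $\sum\mu\gamma^k\nu$, reduced by $\beta Z\to Z$:
\begin{align}
y_S^k&=2\gamma^k,\nonumber\\
y_P^k&=(2r^k-4t_1^k)\gamma_5+2i\epsilon^{kjl}r^j\gamma^l,\label{eq:y}\\
y_V^k&=2e^k(\hat t_1+\hat r)+2(r^k-t_1^k)\hat e-(\be\cdot\br)\gamma^k+2i\epsilon^{jkl}e^j(r^l-t_1^l)\gamma_5 .\nonumber
\end{align}
The map in~(iii) sends $y^k\to-(y^k)^c$. In $D_1+D_3$, $D_2+D_4$ and $D_7$ it therefore removes half of the structures:
\begin{itemize}
\item In $y_P^k$ we keep the $\gamma_5$ term for $\bt_1,\bt_2$ and the $\epsilon$ term for $\bt_3$.
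\item In $y_V^k$ we keep the $\gamma_5$ term for $\bt_3$ and the other terms for $\bt_1,\bt_2$.
\end{itemize}
For these structures $G^0=0$, and the two sums may be replaced by $2D_1$ and $2D_2$.

To first order in the momenta, Eq.~\eqref{eq:D} becomes
\begin{align}
D_1&=\tfrac1{64}(1-\bp\cdot\bk_d)\,\K\big((1+3\beta+\hat k_d)\gamma^kG^k\big),\nonumber\\
D_2&=-\tfrac1{32}\big(1-\tfrac12\bp\cdot(\bk_a+3\bk_d)\big)\,\gamma^k(1-\hat p-\hat t_3)\K(G^k),\nonumber\\
D_5&=-\tfrac1{16}\big(1+\bp\cdot(\tfrac32\bt_1+\bt_2)\big)\,\K(M)(1-\hat p+\hat t_1)\K(N),\label{eq:Dexp}\\
D_6&=-\tfrac1{16}\big(1+\bp\cdot(\bt_1+\tfrac32\bt_2)\big)\,\gamma^\mu M\gamma^\nu(1+\hat p-\hat t_2)\gamma_\mu N\gamma_\nu,\nonumber\\
D_7&=\tfrac1{16}\big(1+\bp\cdot(\bt_1+\bt_2)\big)\big[2\gamma^kG^k\slashed Q_3-2\slashed Q_3G^k\gamma^k-(2p-t_1-t_2)^k\K(G^k)\big],\nonumber
\end{align}
with $\slashed Q_3=2\beta+\hat t_3$. For a pair with quark momentum $\bk_++\bk_-$ and antiquark momentum $\bk_+-\bk_-$, the building blocks are
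\begin{align}
2[\hat x]&=(1+\beta)\hat x+\bk_-\!\cdot\bx+(\hat k_-\wedge\hat x)\beta-\hat k_+\wedge\hat x-(\bk_+\!\cdot\bx)\beta,\nonumber\\
2[\gamma_5]&=(1+\beta-\hat k_+-\hat k_-\beta)\gamma_5 .\label{eq:blocks}
\end{align}
The map $\K$ multiplies antisymmetric products of $0,1,2,3,4$ Dirac matrices by $4,-2,0,2,-4$. For $D_6$ the Chisholm identities give
\begin{multline}\label{eq:chis}
\gamma^\mu M\gamma^\nu(1+\slashed K)\gamma_\mu N\gamma_\nu=-2\K(M_e^RN)-2\slashed K\K(M_o^RN)\\
+4N\{(1+\slashed K)M\}_1-4(N_e-N_o)\{(1-\slashed K)M\}_3 .
\end{multline}
Here $e,o$ denote the even and odd parts, $R$ reverses the order of the Dirac matrices, and $\{\dots\}_n$ is the antisymmetric part of rank $n$.

Put $\rho=\be\cdot\bp$ and $\Lambda=\beta(\hat p\wedge\hat e)$. Between the external spinors we have $\bar u(2\beta-\hat p)=\bar u$ and $(2\beta+\hat p)v=-v$. This implies
\begin{equation}\label{eq:onshell}
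\begin{gathered}
\beta\simeq0,\qquad\hat p\gamma_5\simeq0,\qquad\hat p\wedge\hat e\simeq0,\qquad\hat p\simeq-1,\qquad\beta\hat p\simeq-2,\\
\beta\gamma_5\simeq\tfrac12\gamma_5,\qquad\beta\hat p\gamma_5\simeq-\tfrac32\gamma_5,\qquad
\beta\hat e\simeq\tfrac12(\hat e-\rho),\qquad\Lambda\simeq-\tfrac12(3\hat e+\rho).
\end{gathered}
\end{equation}
By the Gordon identity, a vector vertex $A\hat e+B\rho$ corresponds to $F_{V,1}=A+B$ and $F_{V,2}=-B$.

As an example, consider the $\bt_3$ term of $D_5$ for the pseudoscalar current. Here $\Psi_P=-2\gamma_5\otimes\hat t_3$. Both pairs have $\bk_+=0$, and the pair $(bd)$ has $\bk_-=-\bt_3/2$. Equation~\eqref{eq:blocks} gives $\K(M)=(4-2\beta)\gamma_5$ and $\K(N)=-\hat t_3-\bt_3^2$. In units of $\Delta/36$ the average of $\bt_3^2$ is $3$, so that
\[
32D_5\to12(2-\beta)(1+\hat p)\gamma_5\simeq36\gamma_5 .
\]
All entries of Tables~\ref{tab:P} and~\ref{tab:V} follow in this way from \eqref{eq:ids}--\eqref{eq:onshell}.

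\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|lr|lr|lr|lr}
&\multicolumn{2}{c|}{$S$}&\multicolumn{2}{c|}{$P$, $\bt_1$}&\multicolumn{2}{c|}{$P$, $\bt_2$}&\multicolumn{2}{c}{$P$, $\bt_3$}\\\hline
$2D_1$&$24$&$24$&$48-12\beta$&$42$&$6\beta-24$&$-21$&$48-12\beta$&$42$\\
$2D_2$&$-12-4\hat p$&$-8$&$12\beta-24-4\beta\hat p$&$-12$&$12-6\beta+2\beta\hat p$&$6$&$8\beta\hat p$&$-12$\\
$D_5$&$12+4\hat p$&$8$&$-12\beta-12\beta\hat p$&$12$&$16\beta\hat p$&$-24$&$24-12\beta-12\beta\hat p$&$36$\\
$D_6$&$24\beta\hat p-12-28\hat p$&$-32$&$32\beta\hat p$&$-48$&$-6\beta-6\beta\hat p$&$6$&$12\beta-24+12\beta\hat p$&$-36$\\
$D_7$&$48+8\hat p$&$40$&$24\beta-32\beta\hat p$&$60$&$16\beta\hat p-12\beta$&$-30$&$96-48\beta$&$72$
\end{tabular}
\caption{\small The averaged diagrams times $32$, before and after using~\eqref{eq:onshell}. The pseudoscalar entries are in units of $\Delta/36$ and carry a factor $\gamma_5$ on the right. The three structures that vanish in~\eqref{eq:onshell} are omitted.}
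\label{tab:P}
\end{table}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{cc|l|rr}
&&Dirac structure&$A$&$B$\\\hline
$2D_1$&$\bt_1$&$8\hat e-4\Lambda$&$14$&$2$\\
&$\bt_2$&$-13\hat e+2\rho$&$-13$&$2$\\
&$\bt_3$&$8\hat e-2\Lambda$&$11$&$1$\\\hline
$2D_2$&$\bt_1$&$-8\hat e+4\beta\hat e-8\rho$&$-6$&$-10$\\
&$\bt_2$&$-2\hat e-6\beta\hat e+\rho(-15+\hat p)$&$-5$&$-13$\\
&$\bt_3$&$-4\hat e+12\beta\hat e+8\Lambda+\rho(4\hat p-8\beta\hat p)$&$-10$&$2$\\\hline
$D_5$&$\bt_1$&$10\hat e-24\beta\hat e-12\Lambda+\rho(-6\hat p+12\beta\hat p)$&$16$&$0$\\
&$\bt_2$&$-8\beta\hat e+\rho(-10+2\hat p)$&$-4$&$-8$\\
&$\bt_3$&$8\hat e-4\beta\hat e+8\rho$&$6$&$10$\\\hline
$D_6$&$\bt_1$&$-20\hat e+28\beta\hat e+12\Lambda+\rho(8+4\hat p-8\beta\hat p)$&$-24$&$0$\\
&$\bt_2$&$-2\hat e+4\beta\hat e-6\Lambda+\rho(-1-9\hat p+6\beta\hat p)$&$9$&$-3$\\
&$\bt_3$&$-8\hat e+4\beta\hat e+4\Lambda+8\rho$&$-12$&$4$\\\hline
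$D_7$&$\bt_1$&$-16\beta\hat e-28\Lambda+\rho(-16+8\hat p)$&$34$&$-2$\\
&$\bt_2$&$-14\hat e-28\beta\hat e-6\Lambda+\rho(-20+4\hat p)$&$-19$&$-7$\\
&$\bt_3$&$32\hat e-16\beta\hat e+4\Lambda$&$18$&$6$
\end{tabular}
\caption{\small The same for the vector current, in units of $\Delta/36$. Each entry reduces to $A\hat e+B\rho$.}
\label{tab:V}
\end{table}

With the weights~\eqref{eq:w}, the scalar column gives $\langle W_S\rangle=\frac14C_FC_X(3C_A-2C_F)$ at leading order. For the other currents, let $\Sigma_n$ be the weighted sum of the $\bt_n$ entries. For Step~5 we also record $X$, the $\bt_2$ entries of $D_5+D_6$ minus their $\bt_3$ entries:
\begin{equation}\label{eq:Sigma}
\begin{array}{c|ccc|r}
&\Sigma_1&\Sigma_2&\Sigma_3&X\\\hline
P&-6C_F+18C_A&-33C_F+18C_A&30C_F-12C_A&-18\\
V,1&-8C_F+8C_A&-35C_F+22C_A&12C_F-8C_A&-14\\
V,2&8C_F-6C_A&22C_F-17C_A&-17C_F+13C_A&25
\end{array}
\end{equation}
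Then $\langle W_I\rangle=\Delta\,C_FC_X(\Sigma_1+\Sigma_2+\Sigma_3)/576$ at leading order. Together with \eqref{eq:structure} and~\eqref{eq:axial} this yields
\begin{equation}\label{eq:three}
\boxed{\;F_I^{(3)}-F_I^{\rm reg}=\zeta_2\,C_F\Big(C_F-\frac{C_A}2\Big)\times
\begin{cases}
\dfrac{3C_A-2C_F}{4480}\,z^7+O(z^9),&I=S,\\[2.5mm]
\dfrac{3C_F-8C_A}{215040}\,z^9+O(z^{11}),&I=P,\\[2.5mm]
\dfrac{31C_F-22C_A}{645120}\,z^9+O(z^{11}),&I=V,1,\\[2.5mm]
\dfrac{10C_A-13C_F}{645120}\,z^9+O(z^{11}),&I=V,2,\\[2.5mm]
O(z^{11}),&I=A,1,\\[1mm]
\dfrac{3C_F-8C_A}{860160}\,z^9+O(z^{11}),&I=A,2.
\end{cases}\;}
\end{equation}
The five displayed coefficients are nonzero in QCD and in QED. The exponent for the vector current and the absence of logarithms agree with the numerical observations of~\cite{Fael1}.

\paragraph{Step 5.}
At four loops we use the threshold expansion~\cite{BS}. Three loop momenta are potential, since four quarks have to be close to their mass shell. A hard, soft or ultrasoft fourth loop gives at most the three-loop power of $z$, multiplied by logarithms.

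This also holds for $P$ and $V$, where an ultrasoft gluon of energy $\omega\sim z^2$ can accompany four quarks in an $S$ wave. The amplitude on the current side is then of order $t^2/\omega\sim1$, since parity forbids the production of four quarks at rest. The other side is at most of order $1/\omega$, and the gluon phase space is of order $\omega^2$. The product with $d\Phi_4$ is $O(z^9)$.

Only a Coulomb exchange between two cut lines $i,j$ is enhanced, by $1/z$. It is a two-body problem with two spectators, and our vertices project it onto the $S$ or $P$ wave. In both waves the Sommerfeld factor~\cite{Cassel} is $1-\pi\alpha_s\,T_i\cdot T_j/|\bk_i-\bk_j|+O(\alpha_s^2)$. The leading four-loop discontinuity is thus~\eqref{eq:disc} with the insertion
\begin{equation}\label{eq:coul}
-\pi\alpha_s\sum_{i<j}\frac{T_i\cdot T_j}{|\bk_i-\bk_j|}.
\end{equation}
On a color singlet the six operators are equal in pairs,
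\[
c_1=T_a\cdot T_c=T_b\cdot T_d,\qquad c_2=T_a\cdot T_b=T_c\cdot T_d,\qquad c_3=T_a\cdot T_d=T_b\cdot T_c,
\]
and $c_1+c_2+c_3=-C_F$. The relative momenta belonging to $c_1$ are $\bt_2\pm\bt_3$, and cyclically for $c_2,c_3$. Equation~\eqref{eq:sphere} gives
\begin{equation}
\Big\langle\frac1{|\bt_2\pm\bt_3|}\Big\rangle=\frac{35}{32\sqrt E},\qquad
\Big\langle\frac{t_1^it_1^j}{|\bt_2\pm\bt_3|}\Big\rangle=\frac65\Big\langle\frac{t_2^it_2^j}{|\bt_2\pm\bt_3|}\Big\rangle=\frac{35\sqrt E}{128}\,\delta^{ij}.
\end{equation}
The mixed moments of $\bt_2$ and $\bt_3$ cancel between the two signs. With $E=\Delta/8$ at leading order, the insertion~\eqref{eq:coul} therefore multiplies the scalar term and the $\bt_n$ terms by
\begin{equation}\label{eq:factors}
a_s\frac{35\sqrt2\,\pi^2}{2\sqrt\Delta}\,C_F\qquad\text{and}\qquad a_s\frac{105\sqrt2\,\pi^2}{32\sqrt\Delta}\,(5C_F-c_n),
\end{equation}
respectively.

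It remains to insert the $c_n$ into the color strings. The pair $(ac)$ is produced in the adjoint representation, so $c_1=-C_X$. The operator $c_3$ replaces the generators $Y$ on the line $(bc)$ by $-T^HYT^H$. For a single generator this again gives $-C_X$. For $D_5$ and $D_6$ we use
\[
T^HT^AT^BT^H=C_X\big(T^AT^B-\tfrac12C_A\delta^{AB}\big),
\]
which holds for $SU(N_c)$ and for QED. It gives $c_3w_j=-C_Xw_j+\frac12C_AC_F$ for $j=5,6$. The operator $c_2$ follows from $\sum c_n=-C_F$. Hence $\Sigma_1+\Sigma_2+\Sigma_3$, weighted with $5C_F-c_n$, becomes
\begin{equation}
\Omega=\big(6C_F-\tfrac12C_A\big)(\Sigma_1+\Sigma_3)+(4C_F+C_A)\Sigma_2+\tfrac12C_AC_FX .
\end{equation}
By~\eqref{eq:disc} and~\eqref{eq:factors}, the discontinuity divided by $2i$ is $\sqrt2\,\pi^4C_FC_X\,\Omega\,\Delta^4/1179648$ for $P$ and $V$. For $S$ it is $\sqrt2\,\pi^4C_F^2C_X(3C_A-2C_F)\Delta^3/1536$.

A discontinuity $2i\Delta^n$ belongs to the function $-\Delta^n\ln(z^2)/\pi$. Inserting~\eqref{eq:Sigma}, the leading non-analytic terms at four loops are
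\begin{equation}\label{eq:four}
\boxed{\;F_I^{(4)}\Big|_{\rm lead}=\sqrt2\,\pi^3\,C_F\Big(C_F-\frac{C_A}2\Big)\ln(z^2)\times
\begin{cases}
\dfrac{C_F(3C_A-2C_F)}{1536}\,z^6,&I=S,\\[2.5mm]
-\dfrac{4C_F^2+18C_FC_A+5C_A^2}{393216}\,z^8,&I=P,\\[2.5mm]
\dfrac{58C_F^2-22C_FC_A-11C_A^2}{589824}\,z^8,&I=V,1,\\[2.5mm]
-\dfrac{68C_F^2+26C_FC_A-41C_A^2}{2359296}\,z^8,&I=V,2.
\end{cases}\;}
\end{equation}
The remaining non-analytic terms carry at least one more power of $z$. The absence of logarithms at $s=16$ is thus special to three loops.

\paragraph{The constants at $s=\pm\infty$.}
The high-energy coefficients of~\cite{BFMOS,proc} contain two cyclotomic constants~\cite{cyclo}, $\tilde\kappa_1$ and $\tilde\kappa_2$. The third constant is assigned there to the larger class of iterated integrals over quadratic forms~\cite{quad}. One has
\[
\tilde\kappa_1=\tfrac{3^5}{4}\,\HA_{\{3,0\},0,0}(1),\qquad \tilde\kappa_3=\tilde\kappa_1\,\HA_{Q,0,0}(1),\qquad Q=\{\{4,-2,1\},0\}.
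\]
The letters are $f_0=1/x$, $f_{-1}=1/(1+x)$, $f_{\{3,0\}}=1/(1+x+x^2)$ and $f_Q=1/(4-2x+x^2)$.

The larger class is not needed. First, $\HA_{Q,0,0}(1)=\frac12\int_0^1f_Q\ln^2x\,dx=\HA_{0,0,Q}(1)$. Next, the substitution $x=2\tau/(1+\tau)$ maps $[0,1]$ to itself and gives
\[
\frac{dx}x=\frac{d\tau}\tau-\frac{d\tau}{1+\tau},\qquad\frac{dx}{4-2x+x^2}=\frac12\,\frac{d\tau}{1+\tau+\tau^2}.
\]
Therefore
\begin{equation}\label{eq:cyclo}
\tilde\kappa_3=\frac{\tilde\kappa_1}2\Big[\HA_{0,0,\{3,0\}}(1)-\HA_{0,-1,\{3,0\}}(1)-\HA_{-1,0,\{3,0\}}(1)+\HA_{-1,-1,\{3,0\}}(1)\Big].
\end{equation}
Given the PSLQ fit of~\cite{BFMOS}, the whole high-energy expansion thus requires only letters at sixth roots of unity. Termwise integration gives $\tilde\kappa_1=\sqrt3\,\pi^3$ and $\tilde\kappa_3=\pi^3\,{\rm Im}\,\Li_3(e^{i\pi/3}/2)$. This trilogarithm is a known element of the sixth-root algebra~\cite{Broadhurst,HSS}, so that only its identification with the third constant is added here.\footnote{As printed in~\cite{proc}, $\tilde\kappa_2$ contains the factor $\frac32\HA_{\{3,0\},0}(1)-\HA_{\{6,0\},0}(1)$. Both $\frac32\HA_{\{3,0\},0}(1)$ and $\HA_{\{6,0\},0}(1)$ equal $-\frac2{\sqrt3}{\rm Cl}_2(\pi/3)$, so this factor vanishes. Presumably a sign is misprinted. The opposite relative sign gives $|\tilde\kappa_2|=\pi^3{\rm Cl}_2(\pi/3)$. Our conclusion holds in either case.}

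\section{Conclusion}

We have determined the singular part of the gluonic three-loop form factors at $s=16$ from the four-quark cut. It contains the single constant $\zeta_2$ and no logarithms, and each of its coefficients is a finite sum of Gaussian moments of tree diagrams. We evaluated the leading coefficients of $F_S$, $F_P$, $F_{V,1}$, $F_{V,2}$ and $F_{A,2}$, and showed that $F_{A,1}$ has no singular term below $(16-s)^{11/2}$. The same moments give the leading four-loop singularities of the vector, scalar and pseudoscalar form factors. At high energy, cyclotomic constants suffice.

The regular part $F_I^{\rm reg}$ is not determined by the cut, and we have not evaluated the first nonzero coefficient of $F_{A,1}$ or the axial terms at four loops. We have also not compared Eq.~\eqref{eq:three} with the numerical series of~\cite{Fael2,BFMOS}. Such a comparison would be an exact test of their analytic continuation from $s=0$ past the two-particle threshold.

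\end{document}
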